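\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\e}{\mathrm{e}}

\title{A Short Proof of the Equivalence of Linear Multivariate PDEs\\
and Partial Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jagt and Peet have shown that a linear Partial Differential Equation (PDE) on a
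hyper-rectangle, with admissible and consistent boundary conditions, is
equivalent to a Partial Integral Equation (PIE) on $L_2$. In this paper, we give
a short, self-contained proof of their theorem in its full generality. The proof
rests on one formula. If a function satisfies the boundary conditions, then each
of its derivatives is a product of univariate operators applied to its highest
mixed derivative, with the factors taken in any order. We obtain this formula
from Taylor's formula by differentiating under the integral sign, without
assuming consistency. It then supplies the uniqueness and regularity of the
reconstructed state, the dynamics of the PIE, and the necessity of consistency.
Finally, we use the same formula to identify the state space of the PIE when
consistency fails.
\end{abstract}

\section{Introduction}

Computational methods for linear ordinary differential equations start from a
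state-space model, in which the state is unconstrained and the operators are
bounded. A Partial Differential Equation (PDE) has neither property, since its
state must be differentiable and must satisfy boundary conditions. The Partial
Integral Equation (PIE) representation recovers both properties by taking the
highest spatial derivative as the state. To justify this change of state, one
must show that differentiation is a bijection from the domain of the PDE onto
$L_2$, and compute its inverse. We first recall how this has been done.

\subsection{Earlier Work on the PIE Representation}

In one spatial variable, the inverse is the classical Green's operator of a
two-point boundary value problem~\cite[Sec.~XIV.3]{GGK}, and the resulting PIEs
were developed in~\cite{Peet,SDWP}. A construction in two variables, which
requires inverting an integral operator on the boundary, was given
in~\cite{JP2D}.

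For any number of variables, Jagt and Peet~\cite{JP} impose boundary conditions
separately along each direction. They prove that the highest mixed derivative is
invertible exactly when these conditions are \emph{consistent}, meaning that
certain matrices commute. The inverse is then a product of univariate Green's
operators, and the PDE is equivalent to a PIE. This equivalence is the main
theorem of~\cite{JP}, and we know of no other proof of it.

The proof in~\cite{JP} takes the univariate inverse from~\cite{GGK} and uses six
results in an appendix. An induction shows that derivatives inherit the boundary
conditions, from which a left inverse is obtained. Necessity of consistency is
reduced to two variables, and is then proved by computing the corner values of
all lower derivatives in two ways. Two further calculations identify the
dynamics of the PIE.

Related ideas have a longer history. Products of univariate remainders, and
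their dependence on commuting projectors, are central to Gordon's blending
interpolation~\cite{Gordon}. Commuting boundary operators also appear as a
hypothesis for hyperbolic systems on a rectangle~\cite{KA}. Expansions of a
function in terms of its mixed derivative and its boundary values are given
in~\cite{Abdulla,JPSob}.

\subsection{A Proof by Reconstruction of Derivatives}

In contrast to~\cite{JP}, we do not verify the properties of the inverse one at
a time. Before asking whether a solution exists, we compute \emph{all} of its
derivatives, in \emph{all} orders of the variables (Lem.~\ref{lem:key}). This
single formula replaces the induction on boundary conditions, the left-inverse
calculation, the reduction to two variables, the corner values, and both
calculations of the dynamics. It also proves that the reconstructed state has
the required mixed derivatives. Boundary values occur only in the univariate
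step, which we derive from Taylor's formula.

The theorem, the definitions and the operators are those of~\cite{JP}. We also
keep three elementary observations from that paper: integration in one variable
commutes with differentiation in another; consistency is equivalent to
commutation of the Green's operators; and a product of commuting Green's
operators satisfies all of the boundary conditions. Each is proved below. The
idea of comparing two orders of expansion is present in the corner calculation
of~\cite{JP}, and in a remark in its Appendix~A. Our contribution is to make it
a formula from which the rest of the proof can be read off.

\section{Notation}\label{sec:notation}

Fix $n,N\in\N$, an order $\delta\in\N_0^N$, and
$\Omega:=\prod_{i=1}^N[a_i,b_i]$ with $a_i<b_i$. We write
$\{i:j\}:=\{i,\ldots,j\}$, let $\e_i$ be the $i$th unit multi-index, and compare
multi-indices entrywise. Let $p_k(z):=z^k/k!$ and $[X,Y]:=XY-YX$. The space of
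square-integrable functions $\Omega\to\R^n$ is $L_2^n$, and $\mathrm{M}[A]$
denotes multiplication by a matrix function $A$.

An \emph{integral operator along $s_i$} is an operator of the form
\[
(\cR\bv)(s)=\int_{a_i}^{b_i}R(s_i,\theta)\,\bv(s)|_{s_i=\theta}\,d\theta ,
\]
with a bounded measurable $n\times n$ kernel $R$. It is bounded on $L_2^n$ by the
Cauchy--Schwarz inequality.

\subsection{Mixed Derivatives and Sobolev Space}

The derivatives $\partial_i:=\partial/\partial s_i$ and
$D^\alpha:=\partial_1^{\alpha_1}\cdots\partial_N^{\alpha_N}$ are taken in the
sense of distributions on the interior of $\Omega$, so they commute. We use the
space
\[
S_2^{\delta,n}:=\{\bu\in L_2^n\mid D^\alpha\bu\in L_2^n,\ \forall\alpha\le\delta\},
\qquad
\|\bu\|^2_{S_2^{\delta,n}}:=\sum_{\alpha\le\delta}\|D^\alpha\bu\|_{L_2}^2 .
\]
Write $s'$ for the variables other than $s_i$. Finite sums of products
$\phi(s_i)\psi(s')$ of test functions are dense among all test
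functions~\cite[Ch.~39]{Treves}, so derivatives may be tested on such products.
With Fubini's theorem, this gives two standard facts.

\begin{itemize}
\item[(F1)] \emph{For $\bu,\bw\in L_2^n$, we have $\partial_i^k\bu=\bw$ if and
only if this holds on almost every line in direction $i$.}

Indeed, test with all $\psi$ and with a countable dense set of $\phi$.

\item[(F2)] \emph{If $\cR$ is an integral operator along $s_i$, $\beta_i=0$, and
$\bw,D^\beta\bw\in L_2^n$, then $D^\beta\cR\bw=\cR D^\beta\bw$.}

Indeed, let $\bw[\psi](s_i):=\int\bw(s)\psi(s')\,ds'$. The equation
$D^\beta\bw=\bz$ says that $(-1)^{|\beta|}\bw[D^\beta\psi]=\bz[\psi]$ for all
$\psi$. Apply $\cR$ to both sides, and use $\cR(\bw[\psi])=(\cR\bw)[\psi]$.
\end{itemize}

\section{Problem Definition and Organization}

Given polynomial $n\times n$ matrices $A_\alpha$, we consider the PDE
\begin{equation}\label{eq:PDE}
\partial_t\bu(t)=\sH\bu(t),\qquad \bu(t)\in\cD,\qquad\text{where}\quad
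\sH:=\sum_{\alpha\le\delta}\mathrm{M}[A_\alpha]D^\alpha .
\end{equation}
To specify $\cD$, let $J_i\bu$ be the column with blocks
$\bu,\partial_i\bu,\ldots,\partial_i^{\delta_i-1}\bu$. For given
$H_a^i,H_b^i\in\R^{n\delta_i\times n\delta_i}$, define
\[
\cD_i:=\bigl\{\bu\in S_2^{\delta_i\e_i,n}\bigm|
H_a^i(J_i\bu)|_{s_i=a_i}+H_b^i(J_i\bu)|_{s_i=b_i}=0\bigr\},
\qquad
\cD:=S_2^{\delta,n}\cap\bigcap_{i=1}^N\cD_i ,
\]
where the boundary condition is imposed on almost every line in direction $i$.

\begin{defn}[Admissible and Consistent Domains~\cite{JP}]\label{defn:consistent}
Let $Q_i$ be the block upper-triangular matrix whose $(k,\ell)$ block is
$p_{\ell-k}(b_i-a_i)I_n$, for $1\le k\le\ell\le\delta_i$. The domain $\cD_i$ is
\textbf{admissible} if $H_a^i+H_b^iQ_i$ is invertible. In that case, let
\[
K^i:=(H_a^i+H_b^iQ_i)^{-1}H_b^i ,
\]
with $n\times n$ blocks $K^i_{k,\ell}$ for $k,\ell\in\{1:\delta_i\}$. Admissible
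domains are \textbf{consistent} if, whenever $i\ne j$, every block of $K^i$
commutes with every block of $K^j$. If $\delta_i=0$, then $\cD_i=L_2^n$ is
admissible and $K^i$ has no blocks.
\end{defn}

\noindent\textbf{Note:} As in~\cite{JP}, PDE states must lie in
$S_2^{\delta,n}$. We include this in the definition of $\cD$ because it does not
follow from $\bu\in\bigcap_i\cD_i$. For example, $\min(x,y)$ is Lipschitz on
$[0,1]^2$ and vanishes at $x=0$ and at $y=0$, but its mixed derivative is not in
$L_2$. Also, the definition of consistency printed in~\cite{JP} does not exclude
$i=j$, so our hypothesis is implied by theirs.

\subsection{The Operators Defining the PIE}

For admissible $\cD_i$ with $\delta_i\ge1$, define the kernel
\begin{equation}\label{eq:G}
\begin{aligned}
G_i(x,\theta)&:=\mathbf{1}_{\theta\le x}\,p_{\delta_i-1}(x-\theta)I_n
-\sum_{k,\ell=1}^{\delta_i}g^i_{k,\ell}(x,\theta)K^i_{k,\ell},\\
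g^i_{k,\ell}(x,\theta)&:=p_{k-1}(x-a_i)\,p_{\delta_i-\ell}(b_i-\theta).
\end{aligned}
\end{equation}
For $0\le k<\delta_i$, let $\cA_{i,k}$ be the integral operator along $s_i$ with
kernel $\partial_x^kG_i(x,\theta)$, where the derivative is taken off the
diagonal $x=\theta$. For every $\delta_i\ge0$, let $\cA_{i,\delta_i}:=I$ and
$\cT_i:=\cA_{i,0}$.\footnote{These are the operators of~\cite{JP}, since
Lem.~\ref{lem:1D} shows that $\cT_i$ inverts $\partial_i^{\delta_i}$ on $\cD_i$
and that $\cA_{i,k}=\partial_i^k\cT_i$. The kernel~\eqref{eq:G} is the one used
in \cite[Subsec.~4.2]{JP} and in~\cite{JPWell}. In the display in
\cite[Subsec.~4.1]{JP}, the term containing the identity matrix should have
$a-\theta$ in place of $b-\theta$.} Finally, set
\[
\cT:=\cT_1\cdots\cT_N,\qquad
\cA:=\sum_{\alpha\le\delta}\mathrm{M}[A_\alpha]\,
\cA_{1,\alpha_1}\cdots\cA_{N,\alpha_N}.
\]
The PIE associated with~\eqref{eq:PDE} is
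\begin{equation}\label{eq:PIE}
\partial_t\cT\bv(t)=\cA\bv(t),\qquad\bv(t)\in L_2^n .
\end{equation}
Our goal is to show that the \emph{fundamental state} $\bv=D^\delta\bu$
solves~\eqref{eq:PIE} exactly when $\bu=\cT\bv$ solves~\eqref{eq:PDE}.

\subsection{Overview of Section~\ref{sec:proof}}

The following example shows the idea of the proof.

\begin{example}
Let $\delta=(2,2)$, $\bu\in\cD$ and $\bv=\bu_{xxyy}$. The boundary conditions in
$x$ say that $\bu=\cT_1\bu_{xx}$. Differentiating this identity twice in $y$
gives $\bu_{yy}=\cT_1\bv$. The boundary conditions in $y$ then give
$\bu=\cT_2\bu_{yy}=\cT_2\cT_1\bv$. Exchanging the variables, we also have
$\bu_{xx}=\cT_2\bv$ and $\bu=\cT_1\cT_2\bv$. Thus $\bv$ determines $\bu$, the
Laplacian of $\bu$ is $(\cT_1+\cT_2)\bv$, and every $\bv\in L_2^n$ can occur
only if $\cT_1$ and $\cT_2$ commute.
\end{example}

Subsection~\ref{subsec:1D} proves the univariate identity used here, and
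Subsection~\ref{subsec:key} turns the example into a general formula. We deduce
the bijection in Subsection~\ref{subsec:bij}, and the equivalence of PDE and PIE
in Subsection~\ref{subsec:equiv}. Section~\ref{sec:inconsistent}, which the
proof does not need, treats inconsistent domains.

\section{Equivalence of the PDE and PIE Representations}\label{sec:proof}

Throughout this section, all of the domains $\cD_i$ are admissible.

\subsection{Inversion Along One Spatial Variable}\label{subsec:1D}

We begin with the classical univariate inverse.

\begin{lem}\label{lem:1D}
For $\bu,\bv\in L_2^n$, we have $\bu=\cT_i\bv$ if and only if $\bu\in\cD_i$ and
$\partial_i^{\delta_i}\bu=\bv$. In that case, $\partial_i^k\bu=\cA_{i,k}\bv$ for
all $k\in\{0:\delta_i\}$.
\end{lem}

\begin{proof}
Assume $d:=\delta_i\ge1$, the case $d=0$ being trivial. Fix a line in direction
$i$ on which $\bv$ is square-integrable, and drop the index $i$. By Taylor's
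formula, the solutions of $\partial^d\bu=\bv$ on this line are
\begin{equation}\label{eq:taylor}
\bu(x)=\sum_{k=1}^dp_{k-1}(x-a)c_k+\int_a^xp_{d-1}(x-\theta)\bv(\theta)\,d\theta ,
\end{equation}
where $c=(J\bu)(a)\in\R^{nd}$ is arbitrary. Differentiating gives
$(J\bu)(b)=Qc+\mu$, with
$\mu_\ell:=\int_a^bp_{d-\ell}(b-\theta)\bv(\theta)\,d\theta$. The boundary
condition is therefore $(H_a+H_bQ)c=-H_b\mu$, that is, $c=-K\mu$. With this
value of $c$, the right-hand side of~\eqref{eq:taylor} is $\cT_i\bv$, and its
$k$th derivative is $\cA_{i,k}\bv$. These derivatives lie in $L_2^n$, so (F1)
carries the result from lines to $\Omega$.
\end{proof}

\subsection{Reconstruction of All Derivatives}\label{subsec:key}

Having inverted one derivative, we now obtain the formula on which the proof
rests. It does not assume consistency, and the only mixed derivative that it
assumes to be in $L_2^n$ is the highest one.

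\begin{lem}[Reconstruction Formula]\label{lem:key}
Suppose that $\bu\in\bigcap_i\cD_i$ and $\bv:=D^\delta\bu\in L_2^n$. Then, for
every $\alpha\le\delta$,
\begin{equation}\label{eq:key}
D^\alpha\bu=\cA_{1,\alpha_1}\cdots\cA_{N,\alpha_N}\bv,
\qquad\text{with the factors in any order.}
\end{equation}
In particular, $\bu\in\cD$.
\end{lem}

\begin{proof}
We use induction on the number of indices $i$ with $\alpha_i<\delta_i$. If there
are none, every factor is $I$, and \eqref{eq:key} is the definition of $\bv$.
Otherwise, fix an order of the factors, and let $\cA_{i,\alpha_i}$ be the
leftmost one with $\alpha_i<\delta_i$. Put $\beta:=\alpha-\alpha_i\e_i$ and
$\bw:=\partial_i^{\delta_i}\bu\in L_2^n$. By the induction hypothesis,
$D^\beta\bw=D^{\beta+\delta_i\e_i}\bu$ is the product of the remaining factors
applied to $\bv$, and so lies in $L_2^n$. By Lem.~\ref{lem:1D} and (F2),
\[
D^\alpha\bu=D^\beta\partial_i^{\alpha_i}\bu
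=D^\beta\cA_{i,\alpha_i}\bw=\cA_{i,\alpha_i}D^\beta\bw ,
\]
which is~\eqref{eq:key}. Thus every $D^\alpha\bu$ lies in $L_2^n$, and
$\bu\in\cD$.
\end{proof}

\subsection{Consistency and the Bijection with $L_2$}\label{subsec:bij}

We can now read off when $D^\delta$ is invertible on $\cD$, and what its inverse
is.

\begin{thm}\label{thm:bij}
For all $\bu\in\cD$, we have $\bu=\cT D^\delta\bu$ and $\sH\bu=\cA D^\delta\bu$.
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] the domains $\cD_i$ are consistent;
\item[(b)] the operators $\cT_i$ commute;
\item[(c)] $D^\delta:\cD\to L_2^n$ is surjective.
\end{enumerate}
If they hold, then $\cT:L_2^n\to S_2^{\delta,n}$ is bounded, and all
$\bv\in L_2^n$ satisfy $\cT\bv\in\cD$, $D^\delta\cT\bv=\bv$ and
$\sH\cT\bv=\cA\bv$.
\end{thm}

\begin{proof}
The first identity is \eqref{eq:key} with $\alpha=0$. For the second, multiply
\eqref{eq:key} by $A_\alpha$ and sum over $\alpha$.

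(a)$\Leftrightarrow$(b). Let $i\ne j$. We may assume $\delta_i,\delta_j\ge1$. By
Fubini's theorem, $[\cT_i,\cT_j]$ is an integral operator in $(s_i,s_j)$ with
kernel $[G_i,G_j]$. Multiples of $I_n$ drop out of a commutator, so
by~\eqref{eq:G},
\begin{equation}\label{eq:comm}
[G_i(x,\theta),G_j(y,\eta)]
=\sum_{k,\ell,m,r}g^i_{k,\ell}(x,\theta)\,g^j_{m,r}(y,\eta)\,
[K^i_{k,\ell},K^j_{m,r}].
\end{equation}
The scalar factors are nonzero multiples of distinct monomials in $x-a_i$,
$b_i-\theta$, $y-a_j$ and $b_j-\eta$. Hence the kernel vanishes exactly when all
of the commutators on the right do.

(b)$\Rightarrow$(c). Given $\bv\in L_2^n$, let $\bu:=\cT_1\cdots\cT_N\bv$.
Applying $\partial_1^{\delta_1},\ldots,\partial_N^{\delta_N}$ in turn removes the
factors by Lem.~\ref{lem:1D}, so $D^\delta\bu=\bv$. Any $\cT_i$ can be moved to
the front, so $\bu\in\cD_i$ for every $i$ by the same lemma. By
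Lem.~\ref{lem:key}, $\bu\in\cD$.

(c)$\Rightarrow$(b). Given $\bv\in L_2^n$, choose $\bu\in\cD$ with
$D^\delta\bu=\bv$. For $i\ne j$, take $\alpha:=\delta-\delta_i\e_i-\delta_j\e_j$
in~\eqref{eq:key} to get $\cT_i\cT_j\bv=D^\alpha\bu=\cT_j\cT_i\bv$.

Finally, under (b) we have shown that $\cT\bv\in\cD$ and $D^\delta\cT\bv=\bv$.
Hence $\sH\cT\bv=\cA\bv$, and by \eqref{eq:key} each $D^\alpha\cT$ is a product
of bounded operators on $L_2^n$.
\end{proof}

\subsection{Equivalence of Solutions}\label{subsec:equiv}

It remains to apply the bijection at each time. We use the notions of solution
from~\cite{JP}.

\begin{defn}[Classical Solutions]
A function $\bu:[0,\infty)\to S_2^{\delta,n}$ \textbf{solves the PDE} with
initial value $\bu_0\in\cD$ if it is Fr\'echet differentiable, $\bu(0)=\bu_0$,
and \eqref{eq:PDE} holds for all $t\ge0$. A function $\bv:[0,\infty)\to L_2^n$
\textbf{solves the PIE} with initial value $\bv_0\in L_2^n$ if it is Fr\'echet
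differentiable, $\bv(0)=\bv_0$, and \eqref{eq:PIE} holds for all $t\ge0$.
\end{defn}

\begin{thm}[Jagt and Peet~\cite{JP}]\label{thm:main}
Let $n,N\in\N$ and $\delta\in\N_0^N$, and let the domains $\cD_i$ be admissible
and consistent.
\begin{enumerate}
\item If $\bu$ solves the PDE with initial value $\bu_0\in\cD$, then
$\bv:=D^\delta\bu$ solves the PIE with initial value $D^\delta\bu_0$, and
$\bu=\cT\bv$.
\item If $\bv$ solves the PIE with initial value $\bv_0\in L_2^n$, then
$\bu:=\cT\bv$ solves the PDE with initial value $\cT\bv_0$, and
$\bv=D^\delta\bu$.
\end{enumerate}
\end{thm}

\begin{proof}
By Thm.~\ref{thm:bij}, $D^\delta:\cD\to L_2^n$ and $\cT:L_2^n\to\cD$ are mutually
inverse, and both are bounded when $\cD$ has the norm of $S_2^{\delta,n}$. They
therefore match differentiable curves with differentiable curves, and initial
values with initial values. For a matched pair, $\bu=\cT\bv$ and
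$\sH\bu=\cA\bv$, so that $\partial_t\bu-\sH\bu=\partial_t\cT\bv-\cA\bv$.
\end{proof}

\noindent\textbf{Note:} The proof uses only that the coefficients $A_\alpha$ are
bounded and measurable. It also applies if one asks only that $\bu$,
respectively $\cT\bv$, be differentiable in $L_2^n$.

\section{The PIE Representation for Inconsistent Domains}\label{sec:inconsistent}

Since Lem.~\ref{lem:key} does not assume consistency, it also tells us which
fundamental states occur when consistency fails.

\begin{cor}\label{cor:range}
Let the domains $\cD_i$ be admissible, and define the closed subspace
\[
\cX:=\{\bv\in L_2^n\mid \cT_{\pi(1)}\cdots\cT_{\pi(N)}\bv=\cT\bv
\ \text{ for all permutations }\pi\}.
\]
Then $D^\delta:\cD\to\cX$ is a bijection with bounded inverse $\cT|_{\cX}$, and
Thm.~\ref{thm:main} holds for solutions of the PIE that take values in $\cX$.
\end{cor}

\begin{proof}
Taking $\alpha=0$ in \eqref{eq:key} shows that $D^\delta$ maps $\cD$ injectively
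into $\cX$. The proof of (b)$\Rightarrow$(c) in Thm.~\ref{thm:bij} uses only
that $\bv\in\cX$, so the map is onto. The inverse is bounded by~\eqref{eq:key},
and the proof of Thm.~\ref{thm:main} applies unchanged.
\end{proof}

\begin{example}
Consider the inconsistent domain from \cite[Subsec.~4.2]{JP}, where
$\Omega=[0,1]^2$, $n=2$, $\delta=(1,1)$, and
\[
\bu_1(0,y)=0,\quad\bu_2(0,y)=\bu_1(1,y),\qquad
\bu_1(x,0)=\bu_2(x,1),\quad\bu_2(x,0)=0 .
\]
Here $K^1=-\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$ and
$K^2=-\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$, so
\eqref{eq:comm} gives
$[\cT_1,\cT_2]\bv=\operatorname{diag}(-1,1)\int_\Omega\bv$. Hence $\cX$ consists
of the functions with zero mean. It is observed in~\cite{JP} that every
fundamental state has zero mean, and Cor.~\ref{cor:range} shows that there is no
other constraint.
\end{example}

\section{Conclusion}

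We have proved the equivalence of linear multivariate PDEs and PIEs from
Taylor's formula and differentiation under the integral sign. The central step
was the reconstruction formula~\eqref{eq:key}. Its case $\alpha=0$ gives
uniqueness, its general case gives regularity and the dynamics of the PIE, and
the freedom to reorder its factors gives the necessity of consistency. When
consistency fails, the same formula yields a PIE on an explicit closed subspace
of $L_2^n$.

\begin{thebibliography}{99}

\bibitem{Abdulla}
U.~G. Abdulla.
Generalized Newton--Leibniz formula and the embedding of the Sobolev functions
with dominating mixed smoothness into H\"older spaces.
arXiv:2101.09132, 2021.

\bibitem{GGK}
I.~Gohberg, S.~Goldberg, and M.~A. Kaashoek.
\emph{Classes of Linear Operators, Vol.~I}.
Birkh\"auser, 1990.

\bibitem{Gordon}
W.~J. Gordon.
Blending-function methods of bivariate and multivariate interpolation and
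approximation.
\emph{SIAM J. Numer. Anal.}, 8:158--177, 1971.

\bibitem{JP2D}
D.~S. Jagt and M.~M. Peet.
A PIE representation of coupled linear 2D PDEs and stability analysis using LPIs.
arXiv:2109.06423, 2021.

\bibitem{JPSob}
D.~S. Jagt and M.~M. Peet.
Constructive representation of functions in $N$-dimensional Sobolev space.
arXiv:2312.00028, 2023.

\bibitem{JP}
D.~S. Jagt and M.~M. Peet.
A state-space representation of linear multivariate PDEs and stability analysis
using SDP.
arXiv:2508.14840, 2025.

\bibitem{JPWell}
D.~S. Jagt and M.~M. Peet.
Verifying well-posedness of linear PDEs using convex optimization.
arXiv:2604.00573, 2026.

\bibitem{KA}
T.~Kiguradze and A.~Almutairi.
Nonlocal boundary value problems for second order linear hyperbolic systems.
In \emph{International Workshop QUALITDE}, 2023.

\bibitem{Peet}
M.~M. Peet.
A partial integral equation (PIE) representation of coupled linear PDEs and
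scalable stability analysis using LMIs.
arXiv:1812.06794, 2018.

\bibitem{SDWP}
S.~Shivakumar, A.~Das, S.~Weiland, and M.~M. Peet.
Extension of the partial integral equation representation to GPDE input-output
systems.
\emph{IEEE Trans. Automat. Control}, 2024.

\bibitem{Treves}
F.~Tr\`eves.
\emph{Topological Vector Spaces, Distributions and Kernels}.
Academic Press, 1967.

\end{thebibliography}

\end{document}
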